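\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{A short proof of nonexistence of distributional supersolutions\\
for a semilinear equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.}
We give an elementary proof of Fall's nonexistence theorem for non-negative
distributional solutions of $-\Delta u-c|x|^{-2}u\ge u^p$ in cone-like domains.
One test function and H\"older's inequality cover the whole range of parameters,
including the critical exponent and the critical Hardy constant. After an
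inversion, the same computation proves his theorem for smooth domains.}

\bigskip
\noindent{\footnotesize{\it Key Words:} Hardy potential, critical exponent,
distributional supersolutions, test functions, Emden--Fowler transform, Kelvin
transform.}

\noindent{\footnotesize{\it 2020 Mathematics Subject Classification:} 35B53,
35J61, 35R45.}

\section*{Introduction}

Let $N\ge3$, $p>1$, and let $\Omega\subset\R^N\setminus\{0\}$ be a domain, that
is, a connected open set. This note concerns the inequality
\begin{equation}\label{eq:main}
-\Delta u-\frac{c}{|x|^2}\,u\ge u^p\quad\text{in }\calD'(\Omega).
\end{equation}
By a solution we mean a non-negative $u\in L^p_{loc}(\Omega)$ such that
\[
\int_\Omega u^p\varphi\,dx\le\int_\Omega u\,(-\Delta\varphi-c|x|^{-2}\varphi)\,dx
\quad\text{for all } 0\le\varphi\in C^\infty_c(\Omega).
\]
Nothing is assumed about $u$ near $\partial\Omega$, not even integrability.

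Let $\Sigma$ be an arbitrary domain of $\Sp^{N-1}$ and $\lambda_1(\Sigma)$ the
first Dirichlet eigenvalue of the Laplace--Beltrami operator $-\Delta_\sigma$
on $\Sigma$. Put
\[
\calC^R_\Sigma=\{r\sigma:\ 0<r<R,\ \sigma\in\Sigma\},\qquad
\mu(\calC_\Sigma)=\frac{(N-2)^2}{4}+\lambda_1(\Sigma),
\]
and, for $\lambda_1(\Sigma)<c\le\mu(\calC_\Sigma)$,
\[
\alpha^-_\Sigma=\frac{N-2}{2}-\sqrt{\mu(\calC_\Sigma)-c}>0,\qquad
p_\Sigma=1+\frac{2}{\alpha^-_\Sigma}.
\]
Brezis, Dupaigne and Tesei \cite{BDT} identified $p_\Sigma$ as the threshold for
existence in the punctured ball, where $\Sigma=\Sp^{N-1}$. Liskevich, Lyakhova
and Moroz \cite{LLM} did so for general $\Sigma$ and supersolutions in
$H^1_{loc}$. Our purpose is to give a short proof of the following theorem of
Fall \cite[Theorem 0.1]{F}.

\begin{Theorem}\label{th:cone}
Let $\Sigma$ be a domain of $\Sp^{N-1}$, $N\ge 3$, and let $R>0$,
$\lambda_1(\Sigma)<c\le\mu(\calC_\Sigma)$ and $p\ge p_\Sigma$. If
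$0\le u\in L^p_{loc}(\calC^R_\Sigma)$ satisfies \eqref{eq:main} with
$\Omega=\calC^R_\Sigma$, then $u\equiv0$.
\end{Theorem}

The argument also applies when the origin lies on a smooth boundary. The
relevant cross-section is then the hemisphere
$\Sp^{N-1}_+=\{\sigma\in\Sp^{N-1}:\sigma_1>0\}$, whose first eigenvalue is $N-1$.

\begin{Theorem}\label{th:smooth}
Let $\Omega\subset\R^N\setminus\{0\}$, $N\ge3$, be a domain containing an open
ball $B$ with $0\in\partial B$. Let $N-1<c\le\frac{N^2}{4}$ and
$p\ge p_{\Sp^{N-1}_+}$. If $0\le u\in L^p_{loc}(\Omega)$ satisfies
\eqref{eq:main}, then $u\equiv0$.
\end{Theorem}

If $\Omega$ is a smooth domain with $0\in\partial\Omega$, the hypothesis holds
for $\Omega$, and also for $\Omega\cap B_r(0)$ when $r$ is small. Thus Theorem
\ref{th:smooth} contains \cite[Theorem 0.2 and Corollaries 0.3--0.5]{F}. Both
exponents are known to be optimal, see \cite{LLM} and
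\cite[Proposition 3.2]{F}. We do not revisit these existence results, nor the
separate problem of potentials singular along a submanifold
\cite[Section 4]{F}.

\medskip
The proofs in \cite{F} proceed by linearization. They combine improved Hardy
inequalities, a comparison principle for very weak supersolutions, the
pointwise lower bound of \cite[Theorem 4.2]{LLM} and an Allegretto--Piepenbrink
lemma. The critical value of $c$ is treated separately, and smooth domains
require barriers in Fermi coordinates. None of these tools is used here. We
pass to a half-cylinder and test the inequality against a product
$\psi(t)\Phi_j(\sigma)$, with $\psi$ explicit. There is no distinction of
cases, and $u$ is neither regularized nor estimated from below. Only textbook
facts on first eigenfunctions and superharmonic functions are taken for granted.

The general method is classical. Testing with a power of a cut-off and applying
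H\"older's inequality is the technique developed by Mitidieri and Pohozaev
\cite{MP}; see \cite{PT} for its use near a singular point. In cones, the first
eigenfunction of the cross-section was used in \cite{BL,BCN,L}, and
eigenfunctions of exhausting subdomains appear in \cite{GY}. Fall and Musina
\cite{FM} combine the first eigenfunction with the Emden--Fowler transform to
study linear Hardy--Leray inequalities. Conformal maps are applied to Hardy
inequalities with a boundary singularity in \cite{BFT}. The computation closest
to ours that we know is that of Jleli and Samet \cite{JS}, who multiply a radial
solution of the linear equation by a logarithmic cut-off. They consider a problem
with a source term in a rotationally symmetric domain, and distinguish the
critical and noncritical values of both parameters.

What we add is the choice of the profile \eqref{eq:h}. It is smooth across
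$t=0$, so that no boundary terms arise. It obeys the same estimate whether or
not $c$ is critical. Finally, it is a strict subsolution, with enough room to
absorb the error produced by a curved boundary.

\medskip
Section \ref{s:cyl} contains the test function argument. Theorems \ref{th:cone}
and \ref{th:smooth} follow from it by changes of variables, in Sections
\ref{s:cone} and \ref{s:smooth}.

\section{Preliminaries and nonexistence on half-cylinders}\label{s:cyl}

Since $u$ is only locally integrable, the first eigenfunction of $\Sigma$ has to
be replaced by compactly supported functions. The construction is standard.

\begin{Lemma}\label{lem:Phi}
Let $\Sigma$ be a domain of $\Sp^{N-1}$. There are functions
$0\le\Phi_j\in C^\infty_c(\Sigma)$ and numbers $0\le\e_j\to0$ such that
\begin{equation}\label{eq:Phi}
-\Delta_\sigma\Phi_j\le(\lambda_1(\Sigma)+\e_j)\,\Phi_j,
\end{equation}
and $\Phi_j$ converges in $L^2(\Sigma)$ and a.e.\ to a function $\Phi>0$.
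\end{Lemma}

\begin{proof}
If $\Sigma=\Sp^{N-1}$, take $\Phi_j=1$. Otherwise exhaust $\Sigma$ by an
increasing sequence of smooth domains $\Sigma_j\subset\subset\Sigma$. By the
variational definition of $\lambda_1$, the numbers
$\e_j=\lambda_1(\Sigma_j)-\lambda_1(\Sigma)$ decrease to $0$. Let $f_j\ge0$ be
the first eigenfunction of $\Sigma_j$, normalized in $L^2$ and extended by zero.
Then $(f_j)$ is a minimizing sequence for $\lambda_1(\Sigma)$. By Rellich's
theorem a subsequence converges in $L^2$ and a.e.\ to a first eigenfunction
$\Phi\ge 0$ of $\Sigma$, and $\Phi>0$ because $\Sigma$ is connected.

The outer normal derivative of $f_j$ on $\partial\Sigma_j$ is non-positive. So,
by Green's formula, $f_j$ satisfies \eqref{eq:Phi} in $\calD'(\Sp^{N-1})$. We
mollify by rotations:
\[
\Phi_j(\sigma)=\int_{SO(N)}f_j(A\sigma)\,\rho_j(A)\,dA,
\]
where $\rho_j$ is a smooth probability density with respect to Haar measure.
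Then $\Phi_j$ is smooth, and it satisfies \eqref{eq:Phi} since $\Delta_\sigma$
commutes with rotations. If $\rho_j$ is supported close enough to the identity,
then $\Phi_j$ has compact support in $\Sigma$ and $|\Phi_j-f_j|\le1/j$.
\end{proof}

For $b\ge0$ we consider on $\R\times\Sigma$ the operator
\[
L=-\partial_t^2+b\,\partial_t-\Delta_\sigma-\lambda_1(\Sigma).
\]
The term $Ke^{-t}w$ in the next statement is needed only for Theorem
\ref{th:smooth}.

\begin{Proposition}\label{prop:cyl}
Let $\Sigma$ be a domain of $\Sp^{N-1}$ and let $p>1$, $b\ge0$, $K>0$. If
$0\le w\in L^p_{loc}((0,\infty)\times\Sigma)$ satisfies
\begin{equation}\label{eq:cyl}
Lw+Ke^{-t}w\ge w^p\quad\text{in }\calD'((0,\infty)\times\Sigma),
\end{equation}
then $w\equiv0$.
\end{Proposition}

\begin{proof}
Replacing $w$ by $w(t+\tau,\sigma)$, with $\tau>0$ arbitrarily small, we may
assume that the inequality holds on $(-\tau,\infty)\times\Sigma$, and it
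suffices to show that $w=0$ for $t>0$. We write $p'=p/(p-1)$ and denote by $C$
constants independent of the parameters $T$ and $j$ below.

\medskip\noindent
{\bf Step 1:} {\it The test function.}
Let $E(t)=e^{-2K/t}$ for $t>0$ and $E(t)=0$ for $t\le0$, and set
\begin{equation}\label{eq:h}
h(t)=\int_0^te^{-b(t-s)}E(s)\,ds,\qquad\text{so that}\quad h'+bh=E.
\end{equation}
The function $h$ is smooth on $\R$ and vanishes for $t\le0$. For $t>0$, the
monotonicity of $E$ gives $0<h\le tE$ and $bh\le E$; in particular $h'\ge0$.
Since $t^3e^{-t}\le2$, we obtain
\begin{equation}\label{eq:sub}
h''+bh'=\frac{2K}{t^2}\,E\ge\frac{2K}{t^3}\,h\ge Ke^{-t}h\qquad\text{for }t>0.
\end{equation}

Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on
$[2,\infty)$. Put $\zeta=\eta^m$ for an integer $m\ge2p'$, so that
$|\zeta'|+|\zeta''|\le C\eta^{m-2}\le C\zeta^{1/p}$. For $T\ge1$ let
\[
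\psi(t)=h(t)\,\zeta(t/T).
\]
Then $\psi$ is smooth, supported in $[0,2T]$, and $0\le\psi\le2T$. By
\eqref{eq:sub},
\begin{equation}\label{eq:psi}
-\psi''-b\psi'+Ke^{-t}\psi
\le-\frac{2h'+bh}{T}\,\zeta'(t/T)-\frac{h}{T^2}\,\zeta''(t/T)
\le\frac CT\,\psi^{1/p}.
\end{equation}
The last inequality holds because the middle expression vanishes outside
$[T,2T]$, while on this interval $0\le2h'+bh\le2E\le2$ and $0<h(1)\le h\le2T$.

\medskip\noindent
{\bf Step 2:} {\it H\"older's inequality.}
Take $\Phi_j$ from Lemma \ref{lem:Phi} and test \eqref{eq:cyl} with
$\psi(t)\Phi_j(\sigma)$. Using $w\ge0$, \eqref{eq:Phi} and \eqref{eq:psi}, and
integrating over $(0,2T)\times\Sigma$, we find
\begin{align*}
I_j:=\iint w^p\psi\,\Phi_j
&\le\iint w\,\bigl(-\psi''-b\psi'+Ke^{-t}\psi+\e_j\psi\bigr)\Phi_j\\
&\le\Bigl(\frac CT+2T\e_j\Bigr)\iint w\,\psi^{1/p}\,\Phi_j\\
&\le\Bigl(\frac CT+2T\e_j\Bigr)\,I_j^{1/p}\,
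\Bigl(2T\int_\Sigma\Phi_j\,d\sigma\Bigr)^{1/p'}.
\end{align*}
Now $I_j$ is finite and $(\Phi_j)$ is bounded in $L^1(\Sigma)$, so
$I_j\le CT\,(T^{-1}+T\e_j)^{p'}$. Let $j\to\infty$ with $T$ fixed. Fatou's lemma
gives
\[
\int_0^T\!\!\int_\Sigma w^p\,h\,\Phi\,d\sigma\,dt\le C\,T^{1-p'}.
\]
The right-hand side tends to $0$ as $T\to\infty$. Since $h\Phi>0$ on
$(0,\infty)\times\Sigma$, we conclude that $w=0$ there.
\end{proof}

\section{Proof of Theorem \ref{th:cone}}\label{s:cone}

The changes of variables in this section and the next consist of
diffeomorphisms and multiplications by smooth positive functions. The usual
formulas for them therefore hold for distributions, and they preserve
distributional inequalities and the class $L^p_{loc}$.

Inequality \eqref{eq:main} is invariant under the scaling
$u\mapsto\ell^{2/(p-1)}u(\ell\,\cdot)$, so we may take $R=1$. Write
$\alpha=\alpha^-_\Sigma$. The assumptions on $c$ and $p$ give
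\begin{equation}\label{eq:alpha}
\alpha(N-2-\alpha)=c-\lambda_1(\Sigma),\qquad b:=N-2-2\alpha\ge0,\qquad
\alpha(p-1)\ge2.
\end{equation}
Define $w$ on $(0,\infty)\times\Sigma$ by the Emden--Fowler transform
\[
u(r\sigma)=r^{-\alpha}w(t,\sigma),\qquad t=-\log r.
\]
From \eqref{eq:alpha} and the identity
\begin{equation}\label{eq:polar}
r^2\Delta=(r\partial_r)^2+(N-2)\,r\partial_r+\Delta_\sigma
\end{equation}
we get
\[
Lw=r^{\alpha+2}\bigl(-\Delta u-c\,r^{-2}u\bigr)\ge r^{2-\alpha(p-1)}w^p\ge w^p,
\]
because $r<1$. Hence \eqref{eq:cyl} holds with $K=1$, and Proposition
\ref{prop:cyl} yields $u\equiv0$. \qed

\section{Smooth domains: proof of Theorem \ref{th:smooth}}\label{s:smooth}

Let $\Sigma=\Sp^{N-1}_+$, and let $\alpha$ and $b$ be as in \eqref{eq:alpha}.
After a rotation and a scaling, $B=\{|x|^2<x_1\}$. The inversion $x=y/|y|^2$
identifies $B$ with the half-space $\{y_1>1\}$. There the Kelvin transform
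$v(y)=|y|^{2-N}u(x)$ satisfies $\Delta v(y)=|y|^{-N-2}(\Delta u)(x)$, and
therefore
\begin{equation}\label{eq:kelvin}
-\Delta v\ge\frac{c}{|y|^2}\,v+|y|^\gamma v^p,\qquad\gamma:=(N-2)(p-1)-4>-4.
\end{equation}
We use polar coordinates centered at the boundary point $e_1=(1,0,\dots,0)$ of
this half-space: $y=e_1+r\sigma$, with $\sigma\in\Sigma$ and $r>1$. Since
$r\le|y|\le r+1\le 2r$,
\begin{equation}\label{eq:compare}
\frac{r^2}{|y|^2}\ge1-\frac2r,\qquad|y|^\gamma\ge\frac{r^\gamma}{16}.
\end{equation}
Put $\beta=N-2-\alpha$ and define $w$ on $(0,\infty)\times\Sigma$ by
\[
v(e_1+r\sigma)=r^{-\beta}w(t,\sigma),\qquad t=\log r.
\]
We have $N-2-2\beta=-b$ and $\beta(N-2-\beta)=c-\lambda_1(\Sigma)$, so
\eqref{eq:polar} leads to the same operator $L$ as before. Moreover
$\gamma+2-\beta(p-1)=\alpha(p-1)-2\ge0$. By \eqref{eq:kelvin} and
\eqref{eq:compare},
\[
Lw=r^{\beta+2}\bigl(-\Delta v-c\,r^{-2}v\bigr)
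\ge-\frac{2c}{r}\,w+\frac{r^{\alpha(p-1)-2}}{16}\,w^p
\ge-2c\,e^{-t}w+\frac{w^p}{16}.
\]
Proposition \ref{prop:cyl}, applied to $16^{-1/(p-1)}w$ with $K=2c$, shows that
$w\equiv0$. Thus $u$ vanishes on a nonempty open subset of $\Omega$. Since
$u\ge0$, $-\Delta u\ge0$ and $\Omega$ is connected, the strong minimum principle
for superharmonic functions gives $u\equiv0$. \qed

\end{document}
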